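\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheoremstyle{res}{}{}{\itshape}{}{\bfseries}{.}{ }{(\thmnumber{#2}) \thmname{#1}\thmnote{ (#3)}}
\theoremstyle{res}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Pj}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\newcommand{\co}{\mathcal O}
\newcommand{\vir}{{\rm vir}}
\newcommand{\ctop}{c_{\rm top}}
\newcommand{\eu}{{\bf e}_s}
\newcommand{\II}{{\rm II}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Coeff}{Coeff}
\DeclareMathOperator*{\Res}{Res}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\LARGE\bf On the Gromov-Witten invariants, in all genera, of a symmetric product of a curve}
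\bigskip

Quantum cohomology records only the 3-point, genus 0 part of the Gromov-Witten theory of a variety. The rest has been worked out for few targets, usually by means of a torus action or a degeneration. This paper treats the symmetric products $C_d$ of a smooth complex curve $C$ of genus $g$. Here the main tool is their large supply of holomorphic forms.

Bertram and Thaddeus \cite{bt} computed the little quantum product of $C_d$ for $d\notin[\frac34g,g-1)$. Mu\~noz and Wang \cite{mw} computed the Seiberg-Witten-Floer ring expected to correspond to it. In positive genus, the curve $C_1$ was treated by Okounkov and Pandharipande \cite{op}, and the surface $C_2$ falls under the work of Lee-Parker \cite{lp} and Kiem-Li \cite{kl}. We know of no treatment for general $d$.

We remove the restrictions on $d$, on the number of points, and on the genus $h$ of the domain. Let $g\geq4$ and $d\geq1$, and put
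$$N=d-g+1,\qquad m=\min(d,\,2g-2-d).$$
Call a curve class on $C_d$ {\em horizontal} if its image in the Jacobian is nonzero. The other effective classes are multiples $e\ell$ of the class of a pencil. The results are as follows.

\begin{itemize}
\item The quantum product is given by an explicit finite formula for every $d$, as are the genus 0 invariants with any number of points (Theorem \ref{zero}).

\item In every genus, the virtual class of every horizontal curve class vanishes, unless $m=1$ or $2$ (Theorem \ref{hor}).

\item For each $h\geq2$, all the genus $h$ virtual classes of $C_d$ vanish if and only if $m\notin\{0,1,2,3\}$ (Theorem \ref{van}, Corollary \ref{sharp}).

\item For $0\leq m\leq3$ and $h\geq2$, the theory of $C_{2g-2-m}$ is a twisted theory of a projective bundle over $C_m$ (Theorem \ref{local}). Every nonzero virtual class of $C_m$ reappears in it, up to an explicit sign (Theorem \ref{dual}).

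\item The genus 1 invariants are computed for all $d$ (Theorems \ref{one} and \ref{cy}). For example, on $C_{g-1}$ the virtual number of genus 1 curves of degree $e$ is
$$\frac{(-1)^g(g-3)}{24\,e}\binom{2g-4}{g-1}.$$
\end{itemize}

For $m\neq1,2$, every invariant of $C_d$, descendants included, is thereby reduced to integrals over spaces of maps to projective spaces, which torus localization evaluates \cite{gp}. For $m=1,2$ the invariants of $C_m$ enter as well. Those of $C_1$ are known \cite{op}. Those of $C_2$ reduce to local invariants of a spin curve \cite{lp,kl}, and we add nothing to their evaluation.

Genus 0 is the easy part. It combines an embedding pointed out in \cite[\S8]{bt} with Kontsevich's summation over trees \cite{k}. The substance of the paper is in positive genus, where the quantum Lefschetz principle fails, and where for $d\geq g$ the expected dimension is positive in all large degrees $e$. The use of holomorphic 2-forms is due to Lee-Parker \cite{lee,lp} and Kiem-Li \cite{kl}; Hu, Li and Qin \cite{hlq} applied it to Hilbert schemes of surfaces. A single form does not suffice here. We let the 2-form vary, and we also pair 1-forms with the Hodge bundle.

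Sections 1 and 2 collect facts on virtual classes and symmetric products. Section 3 treats genus 0, and section 4 the horizontal classes. Sections 5 and 6 treat genus at least 2, and section 7 genus 1. Section 8 is a remark on Seiberg-Witten theory.

Our conventions are these. Chow groups and cohomology have rational coefficients, and $\Pj V$ is the space of lines in $V$. The curve $C$ is very general; by deformation invariance, numerical statements then hold for all smooth $C$. The universal curve and map are $\pi$ and $f$, the Hodge bundle is $\E$, and $\lambda=c_1(\E)$. For a virtual bundle $V$, $\ctop(V)$ is the Chern class of degree ${\rm rk}\,V$, and $\eu(V)=\sum_ic_i(V)s^{{\rm rk}V-i}$. Virtual classes pull back under forgetful maps, so marked points are often omitted.

\section{Preliminaries on virtual classes}

Let $M$ be a Deligne-Mumford stack with a perfect obstruction theory. A {\em cosection} is a map $\sigma$ from the obstruction sheaf to $\co_M$. Write $M(\sigma)$ for its zero locus.

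\begin{thm}[Kiem-Li, Chang-Kiem-Li]\label{cos}\
\begin{enumerate}
\item[\rm(i)] The virtual class is the push-forward of a {\em localized class} in $A_*M(\sigma)$, whose formation commutes with \'etale base change. If $M$ is smooth, and $\sigma$ is a transverse section of the dual of an obstruction bundle of rank $r$, this class is $(-1)^r[M(\sigma)]$.
\item[\rm(ii)] If $M'\to M$ is virtually smooth and $M'$ has the induced cosection, then virtual pull-back takes the localized class of $M$ to that of $M'$.
\item[\rm(iii)] The $\mathbb C^\times$-localization formula holds for localized classes, provided that $\sigma$ is invariant and the virtual normal bundle has a global resolution.
\item[\rm(iv)] Let $\sigma$ be a holomorphic $2$-form on a smooth projective $X$. If $[\Mb_{h,n}(X,\beta)]^\vir\neq0$, then some map $f$ in this space is {\em null}: that is, $\sigma(df,\cdot)$ vanishes on $f^*TX$.
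\end{enumerate}
\end{thm}

\begin{proof} See \cite{kl} for (i) and (iv), and \cite[\S\S2--3]{ckl} for (ii) and (iii).\end{proof}

Our cosections will depend on a parameter in a vector bundle. The next lemma allows a small set of parameters to be discarded, however large $M$ may be.

\begin{lem}\label{small}
Let $G$ be a vector bundle over $S=\Mb_{h,n}$, and let $Y\subset G$ be closed with $\dim Y<{\rm rk}\,G$. For any Deligne-Mumford stack $M$ of finite type over $S$, the pull-back $A_*M\to A_*(M\times_S(G\setminus Y))$ is injective.
\end{lem}

\begin{proof}
By excision, an element of the kernel is $0^!z$ for a cycle $z$ on $M\times_SY$. By \cite[3.3]{f}, $0^!z$ is the push-forward of $\ctop(\mathcal Q)\cap\bar z$, where $\mathcal Q$ is the universal quotient on $\Pj(G\oplus\co)$ and bars denote closure. Replace $\bar Y$ by a finite cover which is a projective scheme. After twisting $\mathcal Q$ by an ample bundle, one sees that $\ctop(\mathcal Q)$ is pulled back to $\bar Y$ from a cycle of codimension ${\rm rk}\,G$ on a product of Grassmannians. A general translate of this cycle misses the image of $\bar Y$. So $\ctop(\mathcal Q)$ kills every cycle lying over $\bar Y$.
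\end{proof}

\begin{lem}\label{bundle}
Let $Y'\to Y$ be a projective bundle. Let $M'$ be a space of stable maps to $Y'$, either absolute, or relative to the preimage of a smooth divisor, or to the rubber of a line bundle pulled back from $Y$. Suppose that $2h-2+n>0$ for each connected component of the domain, and let $M$ be the corresponding space for $Y$. If $[M]^\vir=0$, then $[M']^\vir=0$.
\end{lem}

\begin{proof}
This is the mechanism of the product formulas \cite{b,lq}. In the relative cases we use the logarithmic form of the spaces of expanded maps, whose virtual classes push forward to those of J.~Li \cite{amw}. Let $\mathfrak M$ be defined like $M$, but without stability. The map $M'\to\mathfrak M$ has the perfect obstruction theory given by $R\pi_*f^*T_{Y'/Y}$. By the sequence of (logarithmic) tangent bundles and \cite{man1}, $[M']^\vir$ is the virtual pull-back of $[\mathfrak M]^\vir$. Stabilization $\mathfrak M\to M$ is flat, and contracts only rational curves which are constant in $Y$. So it preserves the obstruction theory, and $[\mathfrak M]^\vir$ is the pull-back of $[M]^\vir$.
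\end{proof}

\section{Symmetric products and special divisors}

References for this section are \cite{acgh,mac} and \cite[\S\S2--3]{bt}. Let $AJ:C_d\to J={\rm Jac}_d$ be the Abel-Jacobi map. Since $C$ is very general, $J$ is simple. The ring $H^*(C_d)$ is generated over $H^*(J)$ by the ample class $\eta$ of $C_{d-1}$. With $\theta$ the theta class, $c(TC_d)=(1+\eta)^Ne^{-\theta/(1+\eta)}$. Hence the canonical class is $\theta-N\eta$, and
\begin{equation}\label{chern}
\begin{gathered}
c_d[C_d]=(-1)^d\binom{2g-2}{d},\qquad \eta\,c_{d-1}[C_d]=(-1)^{d-1}\binom{2g-3}{d-1},\\
\theta\,c_{d-1}[C_d]=(-1)^{d-1}g\binom{2g-4}{d-1}.
\end{gathered}
\end{equation}

Identify $\Omega=H^0(K)$ with the space of 1-forms on $J$. The pull-back of $\alpha\in\Omega$ vanishes at $D\in C_d$ exactly when $\alpha\in H^0(K-D)$. For $L\in J$, let $\Lambda_L\subset\Omega$ be the cone of forms whose pull-back vanishes somewhere on $AJ^{-1}(L)$. Let $J_{r,r'}$ be the locus where $h^0(L)=r+1$ and $h^1(L)=r'+1$, so that $r-r'=N$.

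\begin{thm}[Gieseker]\label{petri}
Let $L\in J_{r,r'}$ with $r,r'\geq0$. Near $L$, the variety $C_d$ is defined in $J\times\Pj^r$ by $wx=0$, where $w$ is an $(r'+1)\times(r+1)$ matrix whose entries are part of a system of local coordinates. Thus $J_{r,r'}$ is smooth of dimension $\rho=g-(r+1)(r'+1)$. Moreover, $\Lambda_L$ is the cone of decomposable tensors in $H^0(L)\otimes H^0(K-L)\subset\Omega$, so
$$\dim\Lambda_L=r+r'+1=g-\rho-rr'.$$
\end{thm}

\begin{proof} This restates the injectivity of the Petri map \cite{gie}; see \cite[IV \S4]{acgh}.\end{proof}

Note that $\rho=m$ when $rr'=0$.

Suppose now that $g\leq d\leq2g-2$, so that $g=m+N+1$. The map $j:C_m\to J$ given by $D'\mapsto K-D'$ identifies the open set where $h^0(D')=1$ with $W=J_{N,0}$. Let $F$ be the normal bundle of $W$. It has rank $N+1$, and $\kappa=c_1(F)$ is the canonical class of $C_m$. By Theorem \ref{petri}, $Z=AJ^{-1}(W)$ is the bundle $\Pj F^*$, and its normal bundle in $C_d$ is
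$$F_Z=\ker\bigl(F\to\co(\zeta)\bigr),$$
where $\zeta$ is the hyperplane class pulled back from $|K|=\Pj\Omega$. Writing $\eta'$ for the class $\eta$ of $C_m$, we have $\eta=\zeta-\eta'$ on $Z$.

\section{The genus 0 invariants}

Rational curves lie in the fibers of $AJ$. So the quantum product is $H^*(J)$-linear, and is determined by the products of powers of $\eta$.

Let $b=\max(0,2g-1-d)$. Take indeterminates $a_1,\dots,a_{N+b}$, and put $Q(x)=x^b/\prod_i(x-a_i)$. A {\em tree of degree $e$} has vertices $v$ labeled by indices $i(v)$, adjacent labels being distinct, and edges $\epsilon$ with degrees $k_\epsilon\geq1$ adding up to $e$. Write $a_v=a_{i(v)}$. If $\epsilon$ joins $v$ to $v'$, put $\omega_{v\epsilon}=(a_v-a_{v'})/k_\epsilon$. For such a tree $T$, put $t_v=\sum_{\epsilon\ni v}\omega_{v\epsilon}^{-1}$, $T_u=\sum_vt_va_v^u$, and
$$\wt(T)=\frac1{|{\rm Aut}\,T|}\prod_v\frac{t_v^{{\rm val}(v)-3}\Res_{x=a_v}Q}{\prod_{\epsilon\ni v}\omega_{v\epsilon}}\ \prod_\epsilon\frac1{k_\epsilon}\prod_{i=1}^{k_\epsilon-1}Q(a_v-i\omega_{v\epsilon}).$$
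In the last factor, $v$ is either end of $\epsilon$.

\begin{thm}\label{zero}
For all $d$, all $e\geq1$ and all $\nu\in H^*(J)$,
\begin{align*}
\Coeff_{q^e}\ \eta^u*\eta^{u'}&=\sum_T\wt(T)\,T_uT_{u'}\sum_v\frac{t_v}{a_v^b}\prod_{i\neq i(v)}(\eta-a_i),\\
\langle\nu\eta^{u_1},\eta^{u_2},\dots,\eta^{u_n}\rangle_{0,e}&=\int_J\nu\sum_T\wt(T)\,T_{u_1}\cdots T_{u_n}.
\end{align*}
The sums run over trees of degree $e$. They are polynomials, symmetric in the $a_i$, and are evaluated by setting the $k$th elementary symmetric function equal to $\theta^k/k!$.
\end{thm}

\begin{proof}
Adding $b$ distinct points embeds $C_d$ in $C_{d+b}=\Pj V$ as a transverse intersection of $b$ divisors of class $\eta$. Here $V$ is a bundle on $J$ of rank $N+b$ with $c(V^*)=e^\theta$. The space $\Mb_{0,n}(\Pj V,e\ell)$ is the associated bundle with fiber $\Mb_{0,n}(\Pj^{N+b-1},e)$. By \cite{kkp}, the virtual class for $C_d$ pushes forward to $\ctop(\pi_*f^*\co(1))^b$ in cohomology. Integrals along the fiber are therefore equivariant integrals, evaluated at the Chern roots $a_i$ of $V^*$. In Kontsevich's formula \cite{k}, the fixed locus of $T$ contributes $\wt(T)$, and a marked point at $v$ carrying $\eta^u$ contributes a factor $t_va_v^u$. This gives the second formula.

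For the first, take $n=3$, and let $V'$ be the kernel of the surjection $\pi_*f^*\co(1)\to\ev_3^*\co(1)$. Put $\mu=\ev_{3*}(\ev_1^*\eta^u\,\ev_2^*\eta^{u'}\,\ctop(V')^b)$. For $\alpha\in H^*(\Pj V)$,
$$\langle\eta^u,\eta^{u'},\alpha\rangle_{0,e}=\int_{\Pj V}\mu\alpha\eta^b=\int_{C_d}\mu\alpha.$$
Since $H^*(\Pj V)\to H^*(C_d)$ is onto, $\mu$ restricts to the desired coefficient. Localizing $\mu$ gives the stated sum, because the fixed point with label $i(v)$ has class $\prod_{i\neq i(v)}(\eta-a_i)$.
\end{proof}

For $e=1$ the first sum is the coefficient of $y^{-1}$ in
$$y^{-N}e^{\theta/y}\,\frac{(y^u-\eta^u)(y^{u'}-\eta^{u'})}{y-\eta},$$
which is the linear term found in \cite{bt}. Descendants follow from the topological recursion relations.

\section{The horizontal classes}

\begin{thm}\label{hor}
If $\beta$ is horizontal and $m\neq1,2$, then $[\Mb_{h,n}(C_d,\beta)]^\vir=0$ for all $h$ and $n$.
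\end{thm}

\begin{proof}
Suppose that the virtual class is nonzero. By Theorem \ref{cos}(iv), every $\sigma\in\bigwedge^2\Omega$ admits a null map of class $\beta$. Take one over the geometric generic point of $\bigwedge^2\Omega$, normalize a component not contracted in $J$, and spread out. This gives a smooth projective family $\mathcal S$ of connected curves, over a variety \'etale over $\bigwedge^2\Omega$, with a map $\mathcal S\to C_d$ which is $\sigma$-null on the fiber at $\sigma$.

Let $\phi:\mathcal S\to J$ be the composite, $Y$ the closure of its image, and $k=\dim Y\geq1$. Use $\sigma$ and a fiber coordinate $t$ as local analytic coordinates. Put $u=\partial_t\phi$, and $v_\tau=\partial_\tau\phi$ for $\tau\in\bigwedge^2\Omega$. These are vectors in $\Omega^*$. Nullity gives
\begin{equation}\label{null}
\sigma(u,\cdot)\in\Lambda_{\phi(t,\sigma)},\qquad\sigma(u,v_\tau)=0.
\end{equation}
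We show in turn that $\sigma$ vanishes on the tangent space of $Y$, that $k\leq2$, and that $k=m$.

A change of the coordinate $t$ alters $v_\tau$ by a multiple of $u$. So by (\ref{null}), $\sigma(v_\tau,v_{\tau'})$ is a well-defined holomorphic function on $\mathcal S$, and is constant on each fiber. Differentiating (\ref{null}) gives
$$0=\partial_{\tau'}\bigl(\sigma(u,v_\tau)\bigr)-\partial_\tau\bigl(\sigma(u,v_{\tau'})\bigr)=\tau'(u,v_\tau)-\tau(u,v_{\tau'})+\partial_t\sigma(v_{\tau'},v_\tau).$$
Hence $\tau'(u,v_\tau)=\tau(u,v_{\tau'})$. Suppose that $\tau(u,\cdot)=0$ at a point of a fiber where $u\neq0$. Then $\tau'(u,v_\tau)=0$ there for all $\tau'$, so $v_\tau$ is a multiple of $u$. It follows that $\sigma(v_\tau,v_{\tau'})$ vanishes at that point, and so on the whole fiber. Since $J$ is simple, $u$ takes three independent values on the fiber. Every 2-form is a sum of forms each annihilating one of the three. Therefore $\sigma(v_\tau,v_{\tau'})=0$ for all $\tau$ and $\tau'$.

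At a general point, $u$ and the $v_\tau$ span the tangent space of $Y$. So $(\phi,\sigma)$ is a generically finite rational map from $\mathcal S$ to the vector bundle
$$I=\{(y,\sigma):y\in Y_{\rm reg},\ \sigma|_{T_yY}=0\}.$$
Comparing dimensions gives $1\leq k-\binom k2$. Thus $k$ is $1$ or $2$, equality holds, and $\mathcal S$ dominates $I$.

We claim that for general $y\in Y$, the covectors $\sigma(u,\cdot)$ are dense in the conormal space at $y$. For $k=1$ this is clear, since $u$ spans $T_yY$ and $\sigma$ is general. For $k=2$, let $e_1,e_2$ be a general basis of $T_yY$, and let $\II$ be the second fundamental form. For $\sigma\in I_y$, the derivative of $\sigma|_Y$ at $y$ is the linear form
$$l_\sigma(z)=\sigma(\II(z,e_1),e_2)+\sigma(e_1,\II(z,e_2)).$$
Since $\sigma|_Y$ vanishes along our curve, $l_\sigma(u)=0$. Now $\sigma(e_1,\cdot)$ and $\sigma(e_2,\cdot)$ are arbitrary conormal vectors. The Gauss map of $Y$ is generically finite because $J$ is simple \cite[\S4]{gh}, so $z\mapsto\II(z,\cdot)$ is injective. Hence $\sigma\mapsto l_\sigma$ maps $I_y$ onto $T_y^*Y$, and for general $\sigma$ the vector $u$ spans $\ker l_\sigma$. Also $\II(e_1,e_1)\neq0$. So whatever $\sigma(e_1,\cdot)$ may be, we can choose $\sigma(e_2,\cdot)$ to make $l_\sigma(e_1)=0$. Thus $\sigma\mapsto\sigma(\ker l_\sigma,\cdot)$ dominates the projectivized conormal space, as claimed.

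By (\ref{null}), then, $\dim\Lambda_y\geq g-k$. The general point $y$ lies in some $J_{r,r'}$ with $r,r'\geq0$, of dimension $\rho\geq k$. Theorem \ref{petri} forces $\rho=k$ and $rr'=0$. So $m=k\in\{1,2\}$.
\end{proof}

\section{The higher genus invariants for \boldmath$m\notin[0,3]$}\label{vert}

For the classes $e\ell$, every map is null for every 2-form, so a different cosection is needed. Let $S=\Mb_h$ if $h\geq2$, and $S=\Mb_{1,1}$ if $h=1$; in the latter case assume $n\geq1$. Let $G$ be the total space of $\E\otimes\Omega$, a bundle of rank $gh$ over $S$. The space $M=\Mb_{h,n}(C_d,e\ell)$ maps to $S\times J$. At a point $(f:\Sigma\to C_d,\ \omega)$ of $M\times_SG$, consider
\begin{equation}\label{hodge}
H^1(\Sigma,f^*TC_d)\longrightarrow H^1(\Sigma,\co)\otimes\Omega^*\stackrel{\omega}{\longrightarrow}\mathbb C.
\end{equation}
Since $AJ\circ f$ is constant, this kills the image of the deformations of $\Sigma$. So it defines a cosection on $M\times_SG$. By Serre duality it vanishes exactly when $\omega(t)\in H^0(K-f(t))$ for all $t\in\Sigma$. In that case $\omega$ takes its values in $\Lambda_L$, where $L=AJ(f(\Sigma))$.

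Accordingly, let $Y_{r,r'}\subset G$ be the closure of the set of $\omega$ taking values in $\Lambda_L$ for some $L\in J_{r,r'}$. The zero locus of the cosection lies over the union of the $Y_{r,r'}$ and the zero section. The zero section has dimension less than $gh$. To bound the rest we need the following.

\begin{lem}\label{rank}
Let $\Sigma$ be a connected nodal curve of genus $h$ with $\delta$ nodes, and let $r\geq r'\geq1$. The $(r'+1)\times(r+1)$ matrices over $H^0(\omega_\Sigma)$ having rank $\leq1$ at every point form a cone of dimension at most $(r+r')h+\delta+1$.
\end{lem}

\begin{proof}
Order the components $\Sigma_i$. Let $h_i$ be the dimension of the space of restrictions to $\Sigma_i$ of those sections which vanish on all earlier components. Then $\sum h_i=h$. Choose a general point on each $\Sigma_i$, with coordinate $z$. There is a basis $\omega_{ij}$, for $0\leq j<h_i$, such that $\omega_{ij}$ vanishes on the components before $\Sigma_i$ and equals $(z^j+\cdots)\,dz$ at the $i$th point.

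Write a matrix as $\sum\epsilon^{-ih-j}A_{ij}\omega_{ij}$. At the $i$th point, take the coefficient of $dz$, substitute $\epsilon z$ for $z$, and multiply by $\epsilon^{ih}$. As $\epsilon\to0$ the result tends to $\sum_jA_{ij}z^j$. So in the coordinates $A_{ij}$, the flat limit of our cone lies in the product over $i$ of the varieties of polynomial matrices of degree $<h_i$ and rank $\leq1$.

Such a matrix is a column times a row, of total degree $<h_i$. For $h_i>0$ it thus depends on at most $(r+1)h_i+r'$ parameters. The number of $i$ with $h_i>0$ is at most $h$ and at most $\delta+1$. The total is therefore at most $(r+1)h+(r'-1)h+\delta+1$.
\end{proof}

\begin{cor}\label{deep}
If $d\geq g$, $h\geq1$ and $r'\geq1$, then $\dim Y_{r,r'}<gh$.
\end{cor}

\begin{proof}
Curves with $\delta$ nodes have codimension $\delta$ in $S$. So Theorem \ref{petri} and the lemma give $\dim Y_{r,r'}\leq\dim S+\rho+(r+r')h+1$. Since $g=\rho+rr'+r+r'+1$ and $rr'\geq2$,
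$$gh-\dim Y_{r,r'}\geq\rho(h-1)+3h-1-\dim S>0.\qedhere$$
\end{proof}

\begin{thm}\label{van}
If $m\notin\{0,1,2,3\}$, then $[\Mb_{h,n}(C_d,\beta)]^\vir=0$ for all $h\geq2$, all $n$ and all $\beta$.
\end{thm}

\begin{proof}
If $4\leq d\leq g-1$, the canonical class is nef, and the expected dimension for $n=0$ is negative. So let $d\geq g$. By Theorem \ref{hor} we may assume $\beta=e\ell$. If $m<0$, there are no $Y_{r,r'}$ at all. If $m\geq4$, then $\Lambda_L$ is a vector space of dimension $N+1$ for $L\in J_{N,0}$, so
$$\dim Y_{N,0}\leq3h-3+m+(N+1)h=gh-(m-3)(h-1)<gh.$$
With Corollary \ref{deep}, this shows that the cosection is nowhere zero over the complement of a closed subset of $G$ of dimension less than $gh$. The pull-back of $[M]^\vir$ vanishes there by Theorem \ref{cos}(i). Now apply Lemma \ref{small}.
\end{proof}

\section{The higher genus invariants for \boldmath$m\in[0,3]$}

Let $h\geq2$. The cases $d=1,2$ were discussed in the introduction. If $d=3$ and $g\geq5$, only $\beta=0$ has non-negative expected dimension. If $d=3$ and $g=4$, there are in addition the covers of two disjoint lines with normal bundle $\co(-1)^2$, which are counted in \cite{fp}.

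So suppose that $d\geq g$ and $0\leq m\leq3$. Then $C$ has no pencil of degree $m$. Hence $W\cong C_m$, and $Z$ is projective.

\begin{thm}\label{local}
For every $\beta$, the class $[\Mb_h(C_d,\beta)]^\vir$ is the push-forward of
$$\sum_{\tilde\beta\mapsto\beta}\ctop(-R\pi_*f^*F_Z)\cap[\Mb_h(Z,\tilde\beta)]^\vir.$$
\end{thm}

The invariants of $C_d$ are thus twisted invariants of $Z$. By Coates-Givental \cite{cg} and Fan \cite{fan}, these are determined by the invariants of $C_m$. For $\beta=e\ell$, the virtual class for $Z$ is simply $\ctop(\E^*\otimes TC_m)$ times the virtual class of maps to the fibers $\Pj^N$.

\begin{proof}
We degenerate to the normal cone, in the manner of \cite{mp}. Let $\tilde J$ be the blow-up of $J$ along $W$, with exceptional divisor $E=\Pj F$. Let $\tilde C_d$ be the blow-up of $C_d$ along $Z$, with exceptional divisor $E'$. The local equation $\sum w_ix_i=0$ shows that $\tilde C_d$ is a $\Pj^{N-1}$-bundle over $\tilde J$, and that $E'$ is the preimage of $E$.

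Degenerate $C_d$ to $\tilde C_d\cup_{E'}P$, where $P=\Pj(F_Z\oplus\co)$. The family maps to $C_d$, so the degeneration formula \cite{li} gives an identity of cycles on $\Mb_h(C_d,\beta)$. In any term, consider a connected piece mapping to $(\tilde C_d,E')$. Say it has genus $h'$, and $l$ contact points of total order $\mu\geq l$. Either $\mu>0$, or the piece is the whole curve and $h'\geq2$. If $h'=0$, it lies over a point of $J$, so its degree $\mu$ on $E$ is at most $0$, a contradiction. If $h'\geq1$, the corresponding space of maps to $(\tilde J,E)$ has expected dimension
\begin{equation}\label{neg}
(g-3)(1-h')-(N+1)\mu+l<0.
\end{equation}
By Lemma \ref{bundle} the term vanishes. What remains is the class of connected maps to $(P,E')$ with no contact points.

Apply relative localization \cite{gv} to the action scaling $F_Z$. The fixed maps with unexpanded target are the maps to $Z$. Their contribution has the stated class as its coefficient of $s^0$. Any other fixed locus involves a map to rubber over $E'$. A connected piece of that map meets the inner divisor with some total order $\mu$, and misses the outer one. So $\co_E(-1)$ has degree $\mu$ on it. Again either $\mu>0$ or $h'\geq2$, and $h'=0$ is impossible because $W$ has no rational curves. Since $c_1(TE)=(N+1)c_1(\co_E(1))$, each piece adds the amount (\ref{neg}) to the expected dimension of the rubber space over $E$. That dimension is thus negative, and Lemma \ref{bundle} kills these contributions too.
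\end{proof}

\begin{thm}\label{dual}
Suppose that $[\Mb_h(C_m,\beta')]^\vir\neq0$, and put $k=\kappa\cdot\beta'$. Define $\beta\in H_2(C_d)$ by $AJ_*\beta=j_*\beta'$ and $\eta\cdot\beta+\eta'\cdot\beta'=2h-2$. Then, in the homology of $\Mb_h(J,j_*\beta')$,
$$AJ_*[\Mb_h(C_d,\beta)]^\vir=(-1)^{N(h-1)+k}\,j_*[\Mb_h(C_m,\beta')]^\vir.$$
\end{thm}

\begin{proof}
A curve class on $C_m$ with nonzero virtual class is determined by its image in $J$. This is clear for $m\leq1$. For $m=2$ the class is a multiple of $\kappa$, by Theorem \ref{cos}(iv), since a general canonical divisor is irreducible. For $m=3$ it is zero. So by Lemma \ref{bundle}, only one $\tilde\beta$ contributes in Theorem \ref{local}. It lies over $\beta'$, and has $\zeta\cdot\tilde\beta=2h-2$.

The fiber of $\Mb_h(Z,\tilde\beta)\to\Mb_h(W,\beta')$ over $f:\Sigma\to W$ is the space of stable sections of $\Pj(f^*F^*)$. This map, its obstruction theory, and the integrand are all pulled back from the connected stack of pairs consisting of a prestable curve and a bundle of rank $N+1$ and degree $k$. For sections of $\zeta$-degree $e$, the relative virtual dimension exceeds the degree of the integrand by $N(e-2h+2)$, which is zero here. By conservation of number \cite{man2}, the push-forward is $c\,[\Mb_h(W,\beta')]^\vir$, and the constant $c$ may be computed from any one such pair.

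Take a stable curve with the trivial bundle, and attach $k$ rational tails carrying $\co(1)\oplus\co^N$. Integrate $1/\eu(R\pi_*f^*F_Z)$ over the sections of degree $e$, and sum with weights $q^e$. Then $c\,q^{2h-2}$ is the term constant in $s$.

By the splitting axiom, this sum is computed in the quantum cohomology of $\Pj^N$ twisted by $1/\eu(F_Z)=(x+s)/s^{N+1}$, where $x$ is the hyperplane class. By Givental \cite[\S\S9--10]{giv}, this ring has the relation
$$y^{N+1}=q(y+s),$$
where $y=x$ for $N>1$ and $y=x+q$ for $N=1$. The traces of $1,y,\dots,y^N$ are the classical ones, for degree reasons. It follows that the idempotent at a root $y$ has trace $1/\Delta$, where
$$\Delta=s^{N+1}\,\frac{(N+1)y^N-q}{y+s}.$$

A tail with node $p$ inserts the class $s^{-1}\sum_eq^e\ev_*\eu(\pi_*f^*\co(\zeta)(-p))$. The sections of degree $0$ sweep out a hyperplane, giving $x/s$. The $e$th push-forward has degree $1-Ne$, so the only other term occurs for $N=e=1$. It is the degree of $\pi_*f^*\co(1)(-p)$ on the pencil of lines through a point of $\Pj^2$, namely $1$. So each tail inserts $y/s$, and our sum is $\sum_y\Delta^{h-1}(y/s)^k$.

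Let $s\to0$ with $q$ fixed. There are $N$ roots with nonzero limits, and their terms are $O(s^{(N+1)(h-1)-k})$. These tend to $0$, because the expected dimension for $C_m$ is non-negative, so that $k\leq(3-m)(h-1)<(N+1)(h-1)$. The last root has $y+s\sim(-s)^{N+1}/q$. For it, $y/s\to-1$ and $\Delta\to(-1)^Nq^2$. Hence $c=(-1)^{N(h-1)+k}$.
\end{proof}

\begin{cor}\label{sharp}
For any $d$ with $0\leq m\leq3$, and any $h\geq2$, some genus $h$ virtual class of $C_d$ is nonzero.
\end{cor}

\begin{proof}
By Theorem \ref{dual} with $\beta'=0$, it suffices that $\ctop(\E^*\otimes TC_m)$ have nonzero image in $H_*(\Mb_h\times J)$. Write $\lambda_i=c_i(\E)$. For $m=0,1,2,3$ this class has, up to sign, a K\"unneth component
$$1,\qquad\lambda_h,\qquad\lambda_h\lambda_{h-1}\,c_1,\qquad\lambda_h\lambda_{h-1}\lambda_{h-2}\,(c_3-c_1c_2)$$
respectively, by Mumford's relations. Now $\lambda_h\lambda_{h-1}\lambda_{h-2}\neq0$ by \cite{fp}. Moreover $\theta[C_1]\neq0$ and $\theta c_1[C_2]\neq0$ by (\ref{chern}), while $(c_3-c_1c_2)[C_3]=\frac23(g-1)(g-2)(4g-15)\neq0$.
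\end{proof}

\section{The genus 1 invariants}

Since $J$ is simple, only the classes $e\ell$ occur in genus 1. The expected dimension of $\Mb_{1,n}(C_d,e\ell)$ is $Ne+n$. So for $d<g-1$, all virtual classes with $e>0$ vanish.

Let $d\geq g$ and $n\geq1$. Every invariant is a sum of integrals $\langle\nu\gamma\rangle_{1,e}$, where $\nu\in H^*(J)$ and $\gamma$ is a homogeneous polynomial in the cotangent classes $\psi_i$ and the $x_i=\ev_i^*\eta$. Put $\gamma'=\sum_i\partial\gamma/\partial x_i$. Reading $\eta$ as the hyperplane class, define
$$[\gamma]^\sharp=\int_{[\Mb_{1,n}(\Pj^N,e)]^\vir}\gamma\,c(R\pi_*f^*\co(1)),\qquad[\gamma]^\flat=\int_{[\Mb_{1,n}(\Pj^{N-1},e)]^\vir}\gamma,$$
and likewise with a factor of $\lambda$. The difference $\delta(\gamma)=[\gamma]^\sharp-[\gamma]^\flat$ measures the failure of the quantum Lefschetz principle for a hyperplane. Finally put
$$A=[\lambda\gamma]^\sharp-\frac{[\lambda\gamma']^\flat}N,\qquad B=\frac{A+\delta(\lambda\gamma')}{N+1}.$$
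These numbers depend on $g$ and $d$ only through $N$.

\begin{thm}\label{one}
Let $d\geq g$. If $\deg\gamma=Ne+n$, then
\begin{align*}
(-1)^d\langle\gamma\rangle_{1,e}={}&\binom{2g-2}d\bigl(\delta(\gamma)-(N+1)A\bigr)\\
&+\binom{2g-3}d(A-B)+g\binom{2g-4}{d-1}B.
\end{align*}
If $\deg\gamma=Ne+n-1$, then
$$(-1)^d\langle\nu\gamma\rangle_{1,e}=\binom{2g-4}{d-1}\,\delta(\lambda\gamma)\int_J\frac{\nu\,\theta^{g-1}}{(g-1)!}.$$
If $\deg\gamma$ is smaller, then $\langle\nu\gamma\rangle_{1,e}=0$.
\end{thm}

\begin{proof}
Use the cosection (\ref{hodge}). For $d>2g-2$ it vanishes only over the zero section of $G$, so both sides are zero by Lemma \ref{small}. Assume then that $d\leq2g-2$.

Let $G^\circ\subset G$ be the complement of the zero section and of the $Y_{r,r'}$ with $r'\geq1$. Let $\Gamma\subset G^\circ\times C_m$ be the locus where $\omega$ vanishes on $D'$. By the choice of $G^\circ$ it lies in $G^\circ\times W$. It is therefore the transverse zero locus of a section of $\E\otimes T^*C_m$, and
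\begin{equation}\label{gamma}
(-1)^m[\Gamma]=c_m(C_m)-\lambda\,c_{m-1}(C_m).
\end{equation}
Over $G^\circ$, the zero locus of the cosection maps properly to $\Gamma$. We compute the push-forward to $\Gamma$ of $\gamma$ times the localized class.

Let $J^\circ\subset J$ be the open set where $h^1\leq1$. Let $\mathcal J\to\A^1$ be the deformation of $J^\circ$ to the normal bundle $F$, and let $\mathcal X$ be that of $AJ^{-1}(J^\circ)$ to $F_Z$. Locally $\mathcal X$ is defined in $\mathcal J\times\Pj^N$ by $\sum(w_i/t)x_i=0$. So $\mathcal X\to\mathcal J$ is proper, and is a $\Pj^{N-1}$-bundle away from $W\times\A^1$. The group $\mathbb C^\times$ acts, with weight $s$ on $F$ and $-s$ on $\A^1$, and the map $\mathcal X\to C_d$ is invariant.

Form the family over $\A^1$ of spaces of stable maps to the fibers of $\mathcal X\to\mathcal J$, with the obstruction theory given by $T_{\mathcal X/\A^1}$. Pull it back to $G^\circ$. The forms in $\Omega$ pull back to $\mathcal X$, so (\ref{hodge}) extends to an invariant cosection. Its zero locus lies over $F|_\Gamma\cup(\Gamma\times\A^1)\subset G^\circ\times\mathcal J$; at $t=0$ this is because $F_Z\to W$ is smooth. So $\gamma$ times the equivariant localized class pushes forward to
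$$(-1)^m\bigl(a\,[F|_\Gamma]+b\,[\Gamma\times\A^1]\bigr)\qquad\text{with }a,b\in A^*(\Gamma)[s].$$
Restricting to $t\neq0$ shows that the class we want is $(-1)^mb(0)$.

The fixed locus consists of the maps to $Z$. By Theorem \ref{cos}(i) and (ii), its localized class is the virtual pull-back of $(-1)^m[\Gamma]$. Hence Theorem \ref{cos}(iii) gives
\begin{equation}\label{loc}
\frac a{\eu(F)}-\frac bs=-\frac{\Phi P^\sharp}s,\qquad\Phi=\frac{\eu(\E^*\otimes F)}{\eu(F)}=1-\frac{(N+1)\lambda}s+O(s^{-2}).
\end{equation}
Here $P^\sharp$ is the push-forward to $\Mb_{1,1}\times W$ of $\gamma\,\eu(R\pi_*f^*\co(\zeta))$, capped with the virtual class of maps to the fibers of $Z\to W$.

Repeat this for 1-pointed constant maps to $\mathcal J$, with $\gamma=1$. We get classes $a_0,b_0$ satisfying (\ref{loc}) with $P^\sharp$ replaced by $1$. Now $b_0(0)=0$, because a nonzero 1-form on $J$ has no zeroes. Away from $W\times\A^1$, the first family is virtually smooth over the second. So Theorem \ref{cos}(ii) gives $a\equiv a_0P^\flat$ modulo $\eu(F)$. Here $P^\flat$, a polynomial in $s$, is the corresponding push-forward of $\gamma$ for the $\Pj^{N-1}$-bundle over $F\setminus0$. Thus $a/\eu(F)$ differs from $-\Phi P^\flat/s$ by a polynomial. Taking residues in (\ref{loc}) yields
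\begin{equation}\label{b}
b(0)=\Coeff_{s^0}\ \Phi\,(P^\sharp-P^\flat).
\end{equation}

Both $P^\sharp$ and $P^\flat$ are homogeneous of degree $\deg\gamma-Ne-n+1$. If this is negative, $b(0)=0$. If it is zero, $b(0)=24\,\delta(\lambda\gamma)$, since $\lambda[\Mb_{1,1}]=1/24$. Suppose it is $1$. Then only first Chern classes matter, and a formal twist removes them. It replaces $\zeta$ by $x+\kappa/(N+1)$ on the $\Pj^N$-bundle, and by $x+(\kappa+s)/N$ on the $\Pj^{N-1}$-bundle. Since $\eta=\zeta-\eta'$,
\begin{align*}
\tfrac1{24}P^\sharp&=\lambda[\gamma]^\sharp+\bigl(s+\tfrac\kappa{N+1}\bigr)[\lambda\gamma]^\sharp+\bigl(\tfrac\kappa{N+1}-\eta'\bigr)[\lambda\gamma']^\sharp+O(s^{-1}),\\
\tfrac1{24}P^\flat&=\lambda[\gamma]^\flat+\bigl(\tfrac{\kappa+s}N-\eta'\bigr)[\lambda\gamma']^\flat.
\end{align*}
By (\ref{b}),
$$\tfrac1{24}\,b(0)=\bigl(\delta(\gamma)-(N+1)A\bigr)\lambda+(A-B)\eta'+B(\kappa-N\eta').$$

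In each case $b(0)$ is restricted from $\Mb_{1,1}\times C_m$. By (\ref{gamma}), the push-forward of $\gamma\cap[M]^\vir$ to $\Mb_{1,1}\times J$ agrees with $j_*\bigl((c_m-\lambda c_{m-1})\,b(0)\bigr)$ after pull-back to $G^\circ\times J$. By Corollary \ref{deep} and Lemma \ref{small}, the two are equal. It remains to use $\kappa-N\eta'=\theta$ in cohomology, the numbers (\ref{chern}) for $C_m$, and the fact that $j_*c_{m-1}$ is a multiple of $\theta^{g-1}$.
\end{proof}

There remains $d=g-1$. Here the divisor equation and the topological recursion relations reduce everything to genus 0 and the following numbers.

\begin{thm}\label{cy}
For all $e\geq1$,
$$\deg[\Mb_1(C_{g-1},e\ell)]^\vir=\frac{(-1)^g(g-3)}{24\,e}\binom{2g-4}{g-1}.$$
\end{thm}

\begin{proof}
We compute $\langle\eta\rangle_{1,e}$, which is $e$ times this number. Observe that $G\times J$ is the total space of $\E\otimes T^*J$ over $\Mb_{1,1}\times J$. In this form the cosection (\ref{hodge}) makes sense for any projective map of smooth varieties, and it commutes with \'etale base change.

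Our maps lie over the strata $J_{r,r}$ with $r\geq1$. So the zero locus maps to the union $R$ of the cones $\E\otimes\Lambda_L$ over these strata. By Theorem \ref{petri}, the part of $R$ over $J_{r,r}$ has dimension $g+1-r^2$. The product of $\ev^*\eta$ with the localized class has dimension $g$. Its push-forward is therefore a combination of the components of $R$ over $J_{1,1}$, and the multiplicities can be found \'etale locally on $J$.

Near $J_{1,1}$, the map $AJ$ is \'etale locally $Y\times\Pj^{g-4}\to\A^4\times\Pj^{g-4}$. Here $Y=\{wx=0\}\subset\A^4\times\Pj^1$ is the total space of $\co(-1)^2$. So all the multiplicities equal the single multiplicity $c$ for this model. In the model, $R$ is a family of quadric cones times the zero section of $T^*\Pj^{g-4}$. Its intersection with the zero section is $2\lambda\,\ctop(\E\otimes T^*\Pj^{g-4})$, of degree $(-1)^g(g-3)/12$. On the other hand, the genus 1 invariant of $Y$ is $1/(12e)$ by \cite{gp}. So the model has $\langle\eta\rangle_{1,e}=\chi(\Pj^{g-4})/12=(g-3)/12$. Hence $c=(-1)^g$.

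Return to $C_{g-1}$. Let $\Lambda\subset C_{g-1}\times|K|$ be the zero scheme of the tautological section of $T^*C_{g-1}(\zeta)$. It is finite over $|K|$, so it has the expected dimension $g-1$. Let $\Lambda^1$ be the closure of its part over $J_{1,1}$, and put $D=\zeta^{g-2}[\Lambda^1]$. The $g$-dimensional part of $R$ pushes forward to a family of cones of degree $D$ and codimension 1 in $G$. This has class $D\lambda$. So $\langle\eta\rangle_{1,e}=(-1)^gD/24$.

Finally, away from a locus of codimension at least $4$, $\Lambda$ is locally $\{(w,[x],[p]):wx=0,\ pw=0\}$ with $w$ of size $1$ or $2$. The theta divisor is $\det w=0$. On $\Lambda$, the differential of its equation is a section of $\co(\Theta-\zeta)$. It is given by the adjugate of $w$, so it vanishes simply along $\Lambda^1$ and nowhere else. Thus $[\Lambda^1]=(\theta-\zeta)\cap[\Lambda]$, and (\ref{chern}) gives
$$D=g\binom{2g-4}{g-2}-\binom{2g-2}{g-1}=(g-3)\binom{2g-4}{g-1}.\qedhere$$
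\end{proof}

\section{Relation with Seiberg-Witten theory}

This remark is not used in any proof. A map from a smooth curve $\Sigma$ to $C_d$ is a divisor $\mathcal D$ on the surface $C\times\Sigma$. The parameter $\omega$ of \S\ref{vert} is a holomorphic 2-form on that surface, and the cosection vanishes when $\omega$ vanishes on $\mathcal D$. This is the condition produced by Witten's perturbation of the monopole equations on a K\"ahler surface \cite{w}, which suggested the construction.

In these terms, the correspondence of Theorem \ref{dual} is $\mathcal D\mapsto K_{C\times\Sigma}-\mathcal D$, and its sign is $(-1)^{\chi(\co(\mathcal D))}$. For a fixed surface this is the charge conjugation symmetry of the Seiberg-Witten invariants; compare \cite{dko}. The theorem shows that the symmetry survives when $\Sigma$ varies in moduli and degenerates.

\end{document}
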